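\documentclass[aps,pre,onecolumn,groupedaddress,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\title{Fractal Voronoi Networks and the Asymptotics of Their Cells, Degrees and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fractal Voronoi network is grown by repeatedly subdividing each cell of a tessellation with Poisson points whose intensity increases by a factor $M$ per level. This work gives a rigorous analysis of the model in every dimension $d\ge2$. The rescaled cells have a unique limit law. Its volume tail is found up to a factor $1+o(1)$: it is $a^{-1/2}\exp[-aM/(M-1)+(\log a)^2/(2\log M)]$ times a log-periodic function. Large cells do not become round, in contrast with ordinary Poisson--Voronoi cells, and their shape is asymptotically a random polytope. For link probability $\gamma$, the degree distribution has a geometric tail with ratio $\gamma(M-1)/[1+\gamma(M-1)]$, which corrects the original prediction, and the maximum degree is determined to leading order. Finally, the average fractal dimension seen by inundation from a typical point tends to either $d$ or $0$.
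\end{abstract}

\maketitle

Many natural and engineered networks occupy a territory that is divided into regions, each of which is divided again. Costa \cite{Costa} modeled this by placing a random network inside every cell of a Voronoi tessellation and iterating. From mean values and simulations of about 140 nodes, he argued that lengths follow a power law along the hierarchy and that the degree distribution approaches that of a random graph on $M$ nodes, $M$ being the branching factor. He also proposed a fractal dimension based on inundating the network along shortest paths.

The nested tessellation goes back to Shirriff \cite{Shirriff}, and a variant has recently been studied numerically as a model of cracks \cite{Tarasevich}. The rigorous results known to us concern neighboring models: finitely many iterations \cite{Maier}, Voronoi hierarchies whose levels are tessellated independently \cite{Baccelli,Tchoum}, and division by random hyperplanes \cite{Nagel,Schreiber,Martinez}. For a single Poisson--Voronoi tessellation of unit intensity, the closest results are the solutions of Kendall's problem \cite{HRS,HS}: cells of large volume $a$ are nearly balls, and the volume tail is $\exp[-2^da+o(a)]$. Random limit shapes are known for hyperplane cells under other conditionings \cite{BCR}.

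The present work solves Kendall's problem for the infinitely nested tessellation, with exact rather than logarithmic asymptotics, and derives the degree tail from it. Both the rate $2^d$ and the spherical shape disappear. The reason is that a large cell is typically an old cell of ordinary shape that has escaped division for many levels.

\emph{The model:} Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a convex body containing a master node. Fix $M>1$ and $p_0>0$, and put $p_t=p_0M^t$, $r_t=p_t^{-1/d}$ and $m=M^{1/d}$. The nodes of level $t=0,1,\dots$ form independent Poisson processes of intensity $p_t$ in $\Omega$. Start with $\mathcal T_{-1}=\{\Omega\}$, owned by the master node. To obtain $\mathcal T_t$, replace each cell of $\mathcal T_{t-1}$ by the Voronoi tessellation of the level-$t$ nodes inside it. These nodes are siblings, they are the children of the owner of this mother cell, and each owns its new cell. A cell that receives no node is kept with its owner, a case left unspecified in \cite{Costa}.

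Independently, siblings are linked with probability $\gamma$, and a child is linked to its parent with probability $\gamma_m$. If no child of a family is linked to the parent, a uniformly chosen one is. Edges have their Euclidean length. The network of depth $Q$ consists of the $N_Q$ nodes of level at most $Q$.

Write $|\cdot|$ for volume and $B_r$ for the ball of radius $r$ about the origin. Let $\mathcal K$ be the space of convex bodies with $0$ in their interior, with the Hausdorff metric. The \emph{shape} of $K\in\mathcal K$ is $|K|^{-1/d}K$, and $\mathcal S$ is the space of shapes. Let $V_t(y)$ be the cell of $\mathcal T_t$ containing $y$, and let
\[
Z_t(y)=r_t^{-1}\,(V_t(y)-y).
\]
Throughout, $X$ is an independent uniform point of $\Omega$. Positive constants $c,C$ may depend on the model parameters, but not on $t$, $Q$ or the body under consideration. Define
\begin{equation}\label{eq:G}
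\kappa=\frac M{M-1},\qquad \Pi(a)=\prod_{j\ge0}(1+aM^{-j}),\qquad G(a)=e^{-\kappa a}\,\Pi(a).
\end{equation}
The function $G$ is decreasing and satisfies
\begin{equation}\label{eq:Gprop}
G(0)=1,\qquad G(x)=(1+x)e^{-x}G(x/M),\qquad G(a+s)\le G(a)G(s).
\end{equation}

The four results are stated next, and their proofs follow.

\emph{Theorem 1 (self-similarity):} There is a law $\pi$ on $\mathcal K$, concentrated on polytopes and depending only on $d$ and $M$, to which the law of $Z_t(X)$ converges exponentially fast in total variation. Moreover:

(i) For bounded measurable $f$, $|\Omega|^{-1}\int_\Omega f(Z_t(y))\,dy\to\pi(f)$ almost surely.

(ii) Fix $j\ge0$. The \emph{view} from a node of level $t$ is the network of levels $t,\dots,t+j$ inside its mother cell, centered at the node and scaled by $r_t^{-1}$, with the nodes linked to its parent marked. The average of any bounded measurable function of the view over the nodes of level $t$ converges almost surely to a constant.

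In particular, edge lengths at level $t$, divided by $r_t$, have a limit law, and the empirical degree distribution converges almost surely to a deterministic law $\nu$ as $Q\to\infty$.

\emph{Theorem 2 (large cells):} There are finite measures $\Phi_a$ on $\mathcal S$, $a>0$, continuous in $a$ for total variation and satisfying $\Phi_{Ma}=\Phi_a$, such that, as $a\to\infty$ and uniformly in Borel sets $A\subset\mathcal S$,
\begin{equation}\label{eq:density}
\pi(\text{shape}\in A,\ \text{volume}\in da)=\frac{G(a)}{a}\Big[\Phi_a(A)+O\big(a^{-1/(2d)}\big)\Big]\,da .
\end{equation}
Each $\Phi_a$ is concentrated on polytopes and charges every nonempty open subset of $\mathcal S$. Consequently
\begin{equation}\label{eq:tail}
\pi(\text{volume}>a)\sim\frac{\Psi(a)}{\sqrt a}\,\exp\Big(-\frac{M}{M-1}\,a+\frac{(\log a)^2}{2\log M}\Big),
\end{equation}
where $\Psi$ is continuous and positive, and $\Psi(Ma)=\Psi(a)$. Given that the volume exceeds $a$, the law of the shape is within $o(1)$ of $\Phi_a/\Phi_a(\mathcal S)$ in total variation.

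\emph{Theorem 3 (degrees):} Let $g=\max(\gamma,\gamma_m)>0$ and
\[
q=\frac{g(M-1)}{1+g(M-1)} .
\]
Then $\nu([k,\infty))^{1/k}\to q$ as $k\to\infty$. Almost surely, the maximum degree is $(1+o(1))\log N_Q/\log(1/q)$ as $Q\to\infty$.

This confirms the absence of a power law asserted in \cite{Costa}, but not the comparison with a random graph on $M$ nodes, whose degree tail is lighter than any geometric one. For the values $M=5$ and $\gamma=\gamma_m=0.5$ used there, $q=2/3$.

For the inundation, let $o(y)$ be the owner of $V_Q(y)$, and let $\Theta(r)$ be the volume of the set of $y$ for which $o(y)$ is within shortest-path distance $r$ of $o(X)$. This is the cumulative area of \cite{Costa}, taken over the finest cells and without smoothing. The average of the fractal dimension $d\log\Theta/d\log r$ over the logarithmic scales from $r_Q$ to $r_0$ is
\[
\langle f\rangle=\frac{\log[\Theta(r_0)/\Theta(r_Q)]}{\log(r_0/r_Q)} .
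\]

\emph{Theorem 4 (fractal dimension):} Let $L\ge1$ and $r\in[r_Q,r_0]$. With probability at least $1-CL^{-c}$,
\[
L^{-1}\le \Theta(r)/r^d\le L\quad\text{if } g=1,\qquad\qquad L^{-1}\le\Theta(r)/r_Q^d\le L\quad\text{if } g<1 .
\]
Hence $\langle f\rangle$ converges in probability to $d$ if $g=1$, and to $0$ if $g<1$.

\emph{Two geometric estimates:} The main difficulty is to show that a large cell is much less likely to be slightly trimmed than to be left intact, however thin or irregular it is. Lemma 2 does this.

\emph{Lemma 1:} For every $\varepsilon>0$ there is $n_\varepsilon=n_\varepsilon(d)$ with the following property. Every convex body $K$ has a family of at most $n_\varepsilon$ Borel subsets such that each convex $V\subset K$ contains a member $F$ with $|V\setminus F|\le\varepsilon|K|$.

\emph{Proof:} The claim is affinely invariant, so by John's theorem assume $B_1\subset K\subset B_d$. Use the unions of cubes of a grid of side $h$, and let $F$ be the union of the cubes contained in $V$. The set $V\setminus F$ lies within $h\sqrt d$ of $\partial V$, whose area is at most that of $\partial B_d$. Its volume is therefore at most $Ch$. \qed

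\emph{Lemma 2:} For points $z,y_1,\dots,y_n$ of a convex body $K$, let $V$ be the Voronoi cell of $z$ in $K$, and let $u=|K\setminus V|$. If $1\le w<\theta$, then
\begin{equation}\label{eq:trim}
\sum_{n\ge1}\frac{w^n}{n!}\int_{K^{n+1}}e^{-\theta u}\,dz\,dy_1\cdots dy_n\le C\,|K|^{1-1/d},
\end{equation}
where $C$ depends only on $d$, $w$ and $\theta$.

\emph{Proof:} Fix an integer $v\ge1$ and suppose that $u\le v$. Put $H_i=\{y\in K:(y-z)\cdot(y_i-z)\ge0\}$. The homothety with center $y_i$ and ratio $1/2$ maps $H_i$ into the set of points of $K$ at least as close to $y_i$ as to $z$. Therefore
\begin{equation}\label{eq:cap}
|H_i|\le2^dv .
\end{equation}

First we confine $z$, by a standard estimate of the wet part of a convex body (compare \cite{Barany}). Let $z_0$ be the centroid of $K$ and $0<s<1$. If $z\in z_0+(1-s)(K-z_0)$, then $K$ contains $z+s(K-z_0)$, which has centroid $z$. By Gr\"unbaum's inequality \cite{Grunbaum}, a half-space containing the centroid of a convex body contains at least a fraction $1/e$ of its volume. Thus $|H_1|\ge s^d|K|/e$, which contradicts (\ref{eq:cap}) when $s>s_0=2(ev/|K|)^{1/d}$. So $z$ lies in a set of volume at most $ds_0|K|=Cv^{1/d}|K|^{1-1/d}$. This bound is trivial if $s_0\ge1$.

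Next fix $z$, and cut $K$ into $2^d$ convex pieces by the coordinate orthants with apex $z$. Call a piece light if its volume is at most $2^dv$. The piece containing $y_i$ is a subset of $H_i$, so it is light. In each light piece $K'$, Lemma 1 gives a member $F\subset V\cap K'$ that misses at most $2^d\varepsilon v$ of $V\cap K'$. No $y_i$ belongs to $V$. Hence all the $y_i$ lie in the union of the light pieces with these members removed, a set of volume at most $(1+4^d\varepsilon)v$. Given $z$ and $v$, there are at most $n_\varepsilon^{2^d}$ such sets. It follows that
\[
\sum_{n\ge1}\frac{w^n}{n!}\,\big|\{(y_1,\dots,y_n):u\le v\}\big|\le n_\varepsilon^{2^d}\,e^{w(1+4^d\varepsilon)v}.
\]
Choose $\varepsilon$ with $w(1+4^d\varepsilon)<\theta$. Multiply by $e^{-\theta(v-1)}$, integrate over the admissible $z$, and sum over $v$. \qed

\emph{The tagged cell:} As with the tagged fragment of fragmentation theory \cite{Bertoin}, $Z_t(y)$ is a Markov chain. Its kernel $P$ dilates $K$ to $mK$, places a Poisson process of unit intensity in $mK$, and keeps the cell containing $0$. Let $K$ have shape $S$ and volume $a$, and put $x=Ma$. With probability $(1+x)e^{-x}$ there is at most one point, and the result is $mK$.

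Consider the tilted kernel $\widetilde P(K,dK')=G(|K|)P(K,dK')/G(|K'|)$. By (\ref{eq:Gprop}),
\[
\widetilde P=T+R_0,
\]
where $T$ is the deterministic dilation by $m$, with weight one, and $R_0$ accounts for two or more points. Write $\partial=x\,d/dx$. Then $R_0$ is the case $i=0$ of
\begin{equation}\label{eq:R}
R_if(K)=\sum_{n\ge1}\frac1{n!}\int_{S^{n+1}}\mathbf 1\{0\in V\}\,\partial^i\psi_{n,\alpha}(x)\,f(x^{1/d}V)\,dz\,dy_1\cdots dy_n,
\qquad
\psi_{n,\alpha}(x)=\frac{x^{n+1}G(x)}{(1+x)\,G(\alpha x)} .
\end{equation}
Here $V$ is the cell of $z$ in $S$ and $\alpha=|V|$. Both are held fixed when differentiating.

Put $u=(1-\alpha)x$ and $h(x)=xG'(x)/G(x)=-\kappa x+\sum_{j\ge0}x/(M^j+x)$. Termwise differentiation gives $|h'|\le\kappa$ and $|(xh')'|\le3\kappa$. Since
\[
\partial\log\psi_{n,\alpha}=n+1-\frac x{1+x}+h(x)-h(\alpha x),
\]
both $\partial\log\psi_{n,\alpha}$ and $\partial^2\log\psi_{n,\alpha}$ are $O(1+n+u)$. Also $G(x)/G(\alpha x)\le G(u)$ by (\ref{eq:Gprop}). Fix $1<w<\theta<\kappa$. As $\Pi$ grows subexponentially, for $i=0,1,2$ we get
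\[
|\partial^i\psi_{n,\alpha}(x)|\le C(1+n+u)^2\,\frac{x^{n+1}}{1+x}\,G(u)\le C\,\frac{x^{n+1}}{1+x}\,w^ne^{-\theta u}.
\]
The factor $x^{n+1}$ is the Jacobian of the dilation from $S$ to $mK$. Lemma 2, applied to $mK$, therefore bounds the total variation of these kernels:
\begin{equation}\label{eq:Rbound}
|R_i|(K,\mathcal K)\le C(1+a)^{-1/d},\qquad i=0,1,2 .
\end{equation}

\emph{Proof of Theorem 1:} We use Harris' theorem in the form of \cite[Theorem 1.2]{Hairer}. Suppose that $PU\le\theta U+C$ with $\theta<1$, and that on each sublevel set of $U$ the laws $P(K,\cdot)$ dominate a common nonzero measure. Then there is a unique invariant law $\pi$, $\pi(U)<\infty$, and for some $\rho<1$,
\begin{equation}\label{eq:harris}
|P^tf-\pi(f)|\le C\rho^t(1+U)\qquad\text{whenever }|f|\le1+U .
\end{equation}
Let $\sigma=1/(2d)$ and $\delta(K)=\mathrm{dist}(0,\partial K)$, and take
\[
U=W+\delta^{-1/2},\qquad W(K)=\frac{(1+|K|)^{-\sigma}}{G(|K|)} .
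\]
Note that $W(K)\ge c\,e^{\theta'|K|}$ for each $\theta'\in[0,\kappa)$, with $c$ depending on $\theta'$.

By (\ref{eq:Rbound}),
\[
\frac{PW(K)}{W(K)}\le\Big(\frac{1+a}{1+Ma}\Big)^{\sigma}+C(1+a)^{-\sigma}.
\]
The right side is bounded and tends to $M^{-\sigma}<1$ as $a\to\infty$. So $W$ satisfies the drift inequality.

For $\delta$, let $s_1<s_2$ be the two smallest norms of the Poisson points in $mK$. Put $\Delta=(s_2-s_1)/2$, or $\Delta=\infty$ if there are fewer than two points. The new cell contains the ball of radius $\min(m\delta(K),\Delta)$. Let $v(s)=|mK\cap B_s|$. By the Brunn--Minkowski inequality $v^{1/d}$ is concave, so it is Lipschitz with its initial slope $|B_1|^{1/d}$. Thus $v(s+\varepsilon)-v(s)\le C\varepsilon(1+v(s))$ for $\varepsilon\le1$. On the event that $s_1$ exists, $v(s_1)$ has density at most $e^{-v}$. Conditioning on $s_1$ gives $\Pr(\Delta<\varepsilon)\le C\varepsilon$. Hence $P\delta^{-1/2}\le m^{-1/2}\delta^{-1/2}+C$, and $U$ satisfies the drift inequality.

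On a sublevel set of $U$ we have $K\supset B_\varepsilon$ for some $\varepsilon>0$. Call a finite configuration in $B_\varepsilon$ a \emph{cage} if its Voronoi cell containing $0$ lies in $B_{\varepsilon/4}$. Every point of that cell is within $\varepsilon/2$ of its nucleus and at least $3\varepsilon/4$ from the complement of $B_\varepsilon$. So the cell is unaffected by anything outside $B_\varepsilon$. The Poisson points in $B_\varepsilon$ form a cage with positive probability, and this gives the common minorant.

Thus (\ref{eq:harris}) holds. A chain started at a polytope stays among polytopes, so $\pi$ is concentrated on them. Since $\E\,\mathrm{dist}(X,\partial\Omega)^{-1/2}<\infty$, we obtain the exponential convergence, together with
\begin{equation}\label{eq:mom}
\sup_{t\ge-1}\E\,U(Z_t(X))<\infty .
\end{equation}

For (i), condition on $\mathcal T_s$ with $s=\lfloor t/2\rfloor$. Different cells of $\mathcal T_s$ contribute independently to the integral. Its conditional variance is thus at most $C\sum_{V\in\mathcal T_s}|V|^2$, which has mean $C|\Omega|\,\E|V_s(X)|=O(M^{-s})$. By (\ref{eq:harris}) and (\ref{eq:mom}), its conditional mean differs from $|\Omega|\pi(f)$ by $O(\rho^{t-s})$ in $L^1$. The Borel--Cantelli lemma gives (i).

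For (ii), condition on $\mathcal T_{t-1}$ and sum the given function over the nodes of level $t$. By the Mecke formula \cite{Last}, the conditional mean is $p_t\int_\Omega f(Z_{t-1}(y))\,dy$. Here $f(K)$ is the expected value of the function for a node added at the origin of $mK$. The conditional variance is at most $C\sum_{V\in\mathcal T_{t-1}}(p_t|V|+p_t^2|V|^2)$, which has mean $O(p_t)$. Now (i) and Borel--Cantelli give (ii).

Finally, the nodes of level $Q-j$ make up an asymptotic fraction $M^{-j}/\kappa$ of the network, and their degree law has a limit $\nu_j$. So $\nu=\kappa^{-1}\sum_jM^{-j}\nu_j$. The same calculation shows that the expected degree counts, divided by $\E N_Q$, also converge to $\nu$. \qed

\emph{Proof of Theorem 2:} Use coordinates $(S,\ell)$ on $\mathcal K$, with $\ell=\log a$, so that $\partial=\partial/\partial\ell$. For a signed measure $\xi$, put $\|\xi\|_s=\int(1+a)^{-s}\,d|\xi|$. The drift inequality gives $P^tW\le CW$. Together with (\ref{eq:Rbound}) and $1/d=2\sigma$, this yields
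\begin{equation}\label{eq:norms}
\|\xi\widetilde P^t\|_\sigma\le C\|\xi\|_\sigma,\qquad \|\xi R_i\|_{\sigma}\le\|\xi R_i\|_{-\sigma}\le C\|\xi\|_\sigma .
\end{equation}
The second bound uses that the new volume is at most $Ma$. Let $\lambda=\pi/G$. Then $\|\lambda\|_\sigma=\pi(W)<\infty$ and $\lambda=\lambda\widetilde P$.

\emph{Step 1, regularity.} We show that $\lambda$ has a density that is absolutely continuous in $\ell$. Differentiation along dilations is in the spirit of \cite{Moller}, and the passage to the limit uses the interpolation idea of \cite{Bally}.

Suppose that $\xi$ has a density with respect to $\tau(dS)\,d\ell$, for some $\sigma$-finite $\tau$, and that this density is locally absolutely continuous in $\ell$. Let $\partial\xi$ be the measure obtained by differentiating it, and assume $\|\xi\|_\sigma+\|\partial\xi\|_\sigma<\infty$. In (\ref{eq:R}), once $S$ and the points are fixed, the new shape does not depend on $\ell$ and the new log-volume is $\ell+\log(\alpha M)$. So $\xi R_i$ is a mixture of translates of the density multiplied by $\partial^i\psi_{n,\alpha}$. Disintegrating over the new shape shows that $\xi R_i$ has the same form as $\xi$, and the product rule gives
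\begin{equation}\label{eq:comm}
\partial(\xi R_i)=(\partial\xi)R_i+\xi R_{i+1},\quad i=0,1,\qquad\qquad \partial(\xi T)=(\partial\xi)T .
\end{equation}
All these terms are integrable by (\ref{eq:norms}). Only countably many measures occur below, so a single $\tau$ serves for all of them.

Start the chain from a ball centered at $0$ whose log-volume has a smooth, compactly supported density. Let $\lambda_t$ be its law at time $t$, divided by $G$. Then
\[
\partial\lambda_{t+1}=(\partial\lambda_t)\widetilde P+\lambda_tR_1,\qquad
\partial^2\lambda_{t+1}=(\partial^2\lambda_t)\widetilde P+2(\partial\lambda_t)R_1+\lambda_tR_2 .
\]
Solving these recursions and using (\ref{eq:norms}) gives $\|\partial^i\lambda_t\|_\sigma\le C(1+t)^i$ for $i=0,1,2$. By (\ref{eq:harris}), $\|\lambda_t-\lambda\|_\sigma\le C\rho^t$.

A shift of $\ell$ by at most one changes the weight $(1+a)^{-\sigma}$ by a bounded factor. Taylor's formula therefore gives
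\[
\|\partial\xi\|_\sigma\le C\big(\varepsilon^{-1}\|\xi\|_\sigma+\varepsilon\|\partial^2\xi\|_\sigma\big),\qquad 0<\varepsilon\le1 .
\]
Taking $\xi=\lambda_{t+1}-\lambda_t$ and $\varepsilon=\rho^{t/2}$, we find $\|\partial\lambda_{t+1}-\partial\lambda_t\|_\sigma\le C(1+t)^2\rho^{t/2}$, which is summable. Hence $\lambda$ has the required form and $\|\partial\lambda\|_\sigma<\infty$.

\emph{Step 2, decomposition by age.} Let $\beta=\lambda R_0$, which describes the cells that have just been created by a division, and let $b(S,\ell)$ be its density. By (\ref{eq:norms}) and (\ref{eq:comm}),
\[
\iint(1+e^\ell)^\sigma\big(|b|+|\partial b|\big)\,d\ell\,\tau(dS)<\infty .
\]
So $\ell\mapsto b(\cdot,\ell)$ is continuous with values in $L^1(\tau)$. Let $b_j$ be the supremum of its norm over $[j\log M,(j+1)\log M]$. On such an interval, a function is bounded by a constant times the integral of its modulus and that of its derivative. Therefore
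\begin{equation}\label{eq:bj}
\sum_{j\in\mathbb Z}(1+M^j)^\sigma\,b_j<\infty .
\end{equation}

Iterate $\lambda=\lambda T+\beta$. The mass that $\lambda T^n$ gives to $\{a\le a_1\}$ is $\lambda(a\le a_1M^{-n})$, which tends to $0$. Hence $\lambda=\sum_{j\ge0}\beta T^j$, with density $\sum_{j\ge0}b(S,\ell-j\log M)$. Define
\[
\Phi_a(A)=\sum_{j\in\mathbb Z}\int_Ab(S,\log a-j\log M)\,\tau(dS).
\]
By (\ref{eq:bj}) the series converges uniformly, so $\Phi_a$ is finite, continuous and periodic. The terms with $j<0$ total $O(a^{-\sigma})$. Since $d\pi=G\,d\lambda$ and $d\ell=da/a$, this proves (\ref{eq:density}). The measure $\beta$ is concentrated on polytopes, and by continuity so is every $\Phi_a$.

\emph{Step 3, positivity.} Let $A\subset\mathcal S$ be open and nonempty, and choose a polytope in $A$, with $n$ facets. It is the Voronoi cell of $z=0$ among the reflections $y_1,\dots,y_n$ of $0$ in its facet hyperplanes. Let $\Gamma$ be the cone generated by a small neighborhood of this configuration. For all configurations in $\Gamma$, the cell of $z$ contains $0$ and has its shape in $A$.

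Fix $\varepsilon$ with $\pi(\delta\ge\varepsilon)>0$. For some $a_0>0$, every configuration in $\Gamma$ whose cell has volume at most $a_0$ is a cage in $B_\varepsilon$. By homogeneity, the configurations in $\Gamma$ with cell volume at most $a$ have Lebesgue measure $ca^{n+1}$. Since $1/G\ge1$, it follows that $\int_Ab(S,\ell)\,\tau(dS)\ge ce^{(n+1)\ell}$ for almost every $\ell<\log a_0$, and hence for all such $\ell$ by continuity. Thus $\Phi_a(A)>0$ for every $a$. The same bound shows that the volume density of $\pi$ is positive everywhere.

\emph{Step 4, the tail.} As $a\to\infty$, the ratio $G(a+s)/G(a)$ tends to $e^{-\kappa s}$, and it is at most the integrable function $G(s)$. Integrating (\ref{eq:density}) gives, uniformly in $A$,
\[
\pi(\text{shape}\in A,\ \text{volume}>a)=\frac{G(a)}{\kappa a}\,[\Phi_a(A)+o(1)] .
\]
This proves the statement on shapes. The two functions
\[
\Pi(a)\prod_{j\ge1}\Big(1+\frac1{M^ja}\Big)\qquad\text{and}\qquad \sqrt a\,\exp\frac{(\log a)^2}{2\log M}
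\]
are both multiplied by $Ma$ when $a$ is replaced by $Ma$. Their ratio is therefore continuous, positive and log-periodic. The extra product tends to $1$, and (\ref{eq:tail}) follows. \qed

\emph{Proof of Theorem 3:} For the upper bounds, fix $0<\theta<1/(M-1)$, and put $w=1+\theta$ and $s=1+\theta/g$. By the Mecke formula, a typical node of level $t$ is a point added at the origin of $mK$, where $K=Z_{t-1}(X)$. Let $x=M|K|$. Let $n$ be the number of its siblings, $v$ the scaled volume of its cell, and $n'$ the number of children it has when the construction is continued indefinitely. Apart from the link to its parent and one forced link to a child, its links are present independently with probabilities at most $g$. Hence $\E s^{\deg}\le s^2\,\E w^{n+n'}$.

The children arrive at the first level $t+i$ at which the cell receives a node. Summing over $i$,
\[
\E[w^{n'}\mid v]=e^{\theta Mv}\sum_{i\ge1}\exp\Big[-\Big(\frac1{M-1}-\theta\Big)(M^i-M)v\Big]\big(1-e^{-wM^iv}\big)\le Ce^{\theta Mv}.
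\]
The last step holds because the terms with $i\ge2$ are at most $wM^iv\,e^{-cM^iv}$, whose sum is bounded uniformly in $v$.

Weighting by $w^n$ changes the intensity of the siblings from $1$ to $w$, at the cost of a factor $e^{\theta x}$. The cell of the node is convex and contains no sibling. So at intensity $w$, Lemma 1 gives $\Pr(v>v')\le n_\varepsilon e^{-w(v'-\varepsilon x)}$. Since $\theta M<w$, the expectation of $e^{\theta Mv}$ at this intensity is at most $Ce^{\theta M\varepsilon x}$. Since also $\theta M<\kappa$, for small $\varepsilon$ we obtain
\[
\E[s^{\deg}\mid K]\le Ce^{\theta M(1+M\varepsilon)|K|}\le CW(K).
\]
By (\ref{eq:mom}), the expected number of nodes of degree at least $k$, other than the master, is at most $CM^Qs^{-k}$. Here $s$ can be taken arbitrarily close to $1/q$. This gives the upper bound for $\nu$. The master has a finite number of children and $\log N_Q\sim Q\log M$, so Borel--Cantelli gives the upper bound for the maximum degree.

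For the lower bounds, consider a cell of $\mathcal T_{Q-1}$ of scaled volume $v$. It receives a Poisson number of nodes of level $Q$, with mean $Mv$. Look at its owner if $g=\gamma_m$, and at one of the new nodes otherwise. With probability at least
\[
\zeta_k(v)=\Pr\big(\mathrm{Poisson}(gMv)\ge k+1\big),
\]
this yields a node of degree at least $k$. Different cells yield different nodes. Set $a=k/(gM+\kappa)$. As $q=gM/(gM+\kappa)$, Stirling's formula gives
\begin{equation}\label{eq:opt}
e^{-\kappa a}\zeta_k(a)\ge e^{-(\kappa+gM)a}\frac{(gMa)^{k+1}}{(k+1)!}=q^ke^{o(k)} .
\end{equation}
Count the cells with $v\in[a,a+1]$ and let $Q\to\infty$. By Theorems 1 and 2,
\[
\nu([k,\infty))\ge \frac{c}{a+1}\,\pi(\text{volume}\in[a,a+1])\,\zeta_k(a)\ge q^ke^{o(k)} .
\]

For the maximum degree, fix $\varepsilon,\eta\in(0,1)$ and take $k=\lfloor(1-\varepsilon)Q\log M/\log(1/q)\rfloor$. Choose the integer $j=O(\log Q)$ with $aM^{-j}\in[1,M)$. Among a fixed finite list of intervals $[(1+\eta)^i,(1+\eta)^{i+1}]$ there is one, $I$, with $M^jI\subset[a,(1+\eta)^2a]$. By Theorem 1(i) and Step 3 above, almost surely for all large $Q$, the tessellation $\mathcal T_{Q-1-j}$ has at least $cM^{Q-j}$ cells with scaled volume in $I$.

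These cells evolve independently. By (\ref{eq:Gprop}), each stays undivided through level $Q-1$ with probability at least $G((1+\eta)^2a)\ge e^{-\kappa(1+3\eta)a}$. By (\ref{eq:opt}), each then yields a node of degree at least $k$ with overall probability at least $q^ke^{-3\kappa\eta a+o(k)}$. If $\eta$ is small compared with $\varepsilon$, the probability that all of them fail is at most $\exp(-M^{\varepsilon Q/2})$ for large $Q$. Borel--Cantelli completes the proof. \qed

\emph{Proof of Theorem 4:} Call an event \emph{likely} if it fails with probability at most $CL^{-c}$, uniformly in $t$, $Q$ and $r$. It is enough to prove the bounds with $L$ replaced by $CL^C$. By (\ref{eq:mom}), it is likely that $\delta(Z_t(X))\ge1/L$ and $1/L\le|Z_t(X)|\le L$.

A body $K\in\mathcal K$ contains a cone of height at least $\frac12\mathrm{diam}\,K$ over a $(d-1)$-ball of radius $\delta(K)$. Hence $\mathrm{diam}\,K\le C|K|\delta(K)^{1-d}$, and $\mathrm{diam}\,Z_t(X)$ has a bounded moment of some order $c\in(0,1)$. By subadditivity of the $c$-th power, the same is true of $Y_t(X)$, where
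\[
Y_t(y)=r_t^{-1}\sum_{s\ge t}\mathrm{diam}\,V_s(y).
\]

Suppose that $g=1$. Every child is then joined to its parent by at most two edges inside the mother cell. So for $t\le Q$, the node $o(y)$ is within network distance $2r_tY_t(y)$ of the owner of $V_t(y)$. Given the tessellations, $X$ is uniform in its cell. By Markov's inequality, it is likely that $Y_t(X)\le L$ and that $Y_t\le L$ on at least half of $V_t(X)$. It is thus likely that $\Theta(4Lr_t)\ge r_t^d/(2L)$.

Take the smallest $t$ with $4Lr_t\le r$. If $t\le Q$, this gives $\Theta(r)\ge cL^{-d-1}r^d$. If $t>Q$, then $r<4Lr_Q$, and the same bound follows from $\Theta(r)\ge|V_Q(X)|$.

For the upper bound, network distance is at least Euclidean distance, and it is likely that $\mathrm{diam}\,V_Q(X)\le Lr$. In that case all the owners reached lie within $2Lr$ of $X$. Take the largest $t\ge0$ with $r_t\ge3L^2r$. It is likely that these owners lie in the interior of $V_t(X)$, and then their cells lie in $V_t(X)$. So $\Theta(r)\le Lr_t^d\le CL^{2d+1}r^d$. If there is no such $t$, use $\Theta(r)\le|\Omega|$.

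Suppose now that $g<1$. Say that a \emph{break} occurs at level $s$ if $V_{s-1}(X)$ receives exactly two nodes and the one that owns $V_s(X)$ is linked neither to its sibling nor to its parent. Choose $U_0$ and $\theta_1<1$ such that $PU\le\theta_1U$ on $\{U>U_0\}$. On $\{U\le U_0\}$ the volume is bounded above and below, so a break has conditional probability at least $c>0$. For a large enough constant $C_1$, the function $U_1=U+C_1$ therefore satisfies
\[
\E\big[U_1(Z_s(X))\,\mathbf 1\{\text{no break at }s\}\mid Z_{s-1}(X)\big]\le\theta_2\,U_1(Z_{s-1}(X))
\]
for some $\theta_2<1$. By iteration and (\ref{eq:mom}), the last $j\le Q$ levels contain no break with probability at most $C\theta_2^j$.

If they do contain a break, all the cells reached from $o(X)$ lie in $V_{Q-j}(X)$. With $j=\lceil\log L\rceil$, it is thus likely that $\Theta(\infty)\le LM^jr_Q^d$. If $j>Q$, use $\Theta(\infty)\le|\Omega|$ instead. The lower bound is again $\Theta(r)\ge|V_Q(X)|$.

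In both cases, the limit of $\langle f\rangle$ follows by taking $r=r_0$ and $r=r_Q$, since $\log(r_0/r_Q)=Q\log m$. \qed

These results show that the cells and degrees of a fractal Voronoi network are not those of a single level repeated at smaller scales. Rare cells survive through many levels, and they fix the volume rate $M/(M-1)$ and the degree ratio $q$, neither of which depends on the dimension. Some questions are not settled here. The function $\Psi$ is not computed, and we have not shown that it is nonconstant. The degree tail is determined only up to subexponential factors. When $g<1$, the inundation from a typical point stops at the finest scale, but the component of the master node is infinite in the limit, and its dimension remains to be found.

\end{document}
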